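\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Krel}{K^{\mathsf{rel}}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Classifying Kantorovich-Rubinstein Dualities]{Classifying Generalized Kantorovich-Rubinstein\\ Dualities for Probability Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

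\begin{document}

\begin{abstract}
A quantitative modality lifts distances from points to probability distributions in two ways, by minimizing over couplings and by maximizing over price functions. Generalized Kantorovich-Rubinstein duality is the statement that the two liftings agree. It is known for the expectation modality and for the \emph{generally} modality, which induces the L\'evy-Prokhorov distance. We determine all well-behaved modalities for the distribution functor that satisfy it, without assuming continuity or normalization. Up to a constant factor, they are the truncated expectations, a family of \emph{staircase} modalities that interpolates between \emph{generally} and expectation, and one exceptional family. In particular, expectation and \emph{generally} are the only solutions that preserve constants.

For convex sets of distributions, we show that duality survives composition with the supremum modality exactly for multiples of truncated expectations. It then holds for all fuzzy relations, which answers a question of Wild, Schr\"oder, Nora, K\"onig and Forster.
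\end{abstract}

\maketitle

\section{Introduction}

Behavioural distances on probabilistic systems are built from a rule that turns a distance on states into a distance on distributions of states. The best known rule, the Kantorovich-Rubinstein distance, has two descriptions. It is the least expected cost of a \emph{coupling} of the two distributions, and it is the largest difference between their expectations of a nonexpansive \emph{price function}. Couplings thus certify upper bounds, and price functions certify lower bounds.

Both descriptions remain meaningful when distributions are replaced by another set functor and expectation by another \emph{modality}~$\lambda$ \cite{BBKK,WS}. This gives a coupling-based lifting $W_\lambda$ and a price-function-based lifting $K_\lambda$. The second is the one that leads to characteristic modal logics \cite{GHNSW,WS}. One always has $K_\lambda\le W_\lambda$, and equality is called \emph{generalized Kantorovich-Rubinstein duality}. Wild, Schr\"oder, Nora, K\"onig and Forster \cite{Source} ask when it holds. They prove it for the \emph{generally} modality \cite{SP}, which induces the L\'evy-Prokhorov distance, and for the supremum of expectations on convex sets of distributions. They also show that it fails for the quadratic mean.

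We answer their question completely for the distribution functor (Theorem~\ref{thm:main}). The only hypothesis on $\lambda$ is well-behavedness, which is already part of the definition of $W_\lambda$. Duality turns out to be rare: if $\lambda$ is strictly increasing on constant predicates, then it holds only for multiples of expectation and of \emph{generally}. Without that condition there are further solutions, such as
\begin{equation}\label{eq:intro}
 \lambda(f)(\mu)=\inf\{\eps\in[0,1]\mid \E_\mu\lceil mf-\eps\rceil\le m\eps\}\qquad(m=1,2,\dots).
\end{equation}
This is \emph{generally} for $m=1$, and it tends to expectation as $m\to\infty$. The classification also shows that duality on finite pseudometric spaces implies duality for all fuzzy relations.

We then derive a second classification, for modalities on convex sets of distributions that are suprema of a modality on distributions (Theorem~\ref{thm:convex}). Its positive half is the fuzzy-relational duality left open in \cite{Source}. The continuous cases of both theorems have versions for Radon measures.

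\subsubsection*{Related Work}
The duality problem goes back to Baldan et al.\ \cite{BBKK}. The closest earlier work is \cite{Source}, with its conference version \cite{Conf}. Our proof of duality for staircase modalities extends the argument given there for \emph{generally}, which takes two-valued transport potentials and shifts them by an expected value. Forster et al.\ \cite{Threshold} extend the L\'evy-Prokhorov case to threshold-based distances for other functors, using Sugeno integrals. Other work obtains price-function-based presentations by allowing additional modalities \cite{GHNSW,GNRSW,HPR,WS}. To our knowledge, no classification for distributions has been given before. In probability theory, $W_\lambda$ is a \emph{minimal metric} \cite{Rachev}, and the coupling form of the L\'evy-Prokhorov distance is due to Strassen \cite{Strassen}. The positive result on convex sets is a short minimax argument. Goubault-Larrecq \cite{GL} has used minimax theorems in a similar way for quasi-metrics on previsions.

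\section{Preliminaries}

\subsubsection*{Functors and modalities}
We write $\D X$ for the set of finitely supported probability distributions on $X$, and $\C X$ for the set of non-empty convex subsets of $\D X$. These functors act on maps by taking images. Let $\mathcal F$ be either of them. A \emph{modality} (or predicate lifting) for $\mathcal F$ is a natural family of maps $\lambda\colon[0,1]^X\to[0,1]^{\mathcal FX}$. It is \emph{well-behaved} if it is monotone, $\lambda(0)=0$, and $f\le g+g'$ implies $\lambda(f)\le\lambda(g)+\lambda(g')$. Its \emph{dual} is $\overline\lambda(f)=1-\lambda(1-f)$. We put $x_+=\max(x,0)$.

\subsubsection*{Liftings and extensions}
A \emph{fuzzy relation} is a map $r\colon X\times Y\to[0,1]$, and $r^\circ$ denotes its converse. All pseudometrics take values in $[0,1]$. A pair of predicates $f\in[0,1]^X$, $g\in[0,1]^Y$ is \emph{$r$-nonexpansive} if $g(y)-f(x)\le r(x,y)$ for all $x,y$. A \emph{coupling} of $\alpha\in\mathcal FX$ and $\beta\in\mathcal FY$ is an element of $\mathcal F(X\times Y)$ that projects to $\alpha$ and $\beta$. For a well-behaved $\lambda$, a fuzzy relation $r$ and a pseudometric $d$, put
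\begin{align*}
 W_\lambda(r)(\alpha,\beta)&=\inf\{\lambda(r)(\pi)\mid \pi\text{ a coupling of $\alpha$ and $\beta$}\},\\
 \Krel_\lambda(r)(\alpha,\beta)&=\sup\{\lambda(g)(\beta)-\lambda(f)(\alpha)\mid (f,g)\text{ $r$-nonexpansive}\},\\
 K_\lambda(d)(\alpha,\beta)&=\sup\{|\lambda(f)(\beta)-\lambda(f)(\alpha)|\mid f\colon(X,d)\to[0,1]\text{ nonexpansive}\}.
\end{align*}
We define $\Krel_{\overline\lambda}$ in the same way and put $\Krel_{\{\lambda,\overline\lambda\}}=\max(\Krel_\lambda,\Krel_{\overline\lambda})$. The following facts are standard \cite{BBKK,WS}:
\begin{equation}\label{eq:weak}
 \Krel_{\overline\lambda}(r)(\alpha,\beta)=\Krel_\lambda(r^\circ)(\beta,\alpha),\qquad
 \Krel_{\{\lambda,\overline\lambda\}}\le W_\lambda,\qquad
 K_\lambda(d)=\Krel_{\{\lambda,\overline\lambda\}}(d).
\end{equation}
For the first, replace $(f,g)$ by $(1-g,1-f)$. For the second, apply subadditivity to $g(y)\le f(x)+r(x,y)$ under a coupling. For the third, observe that the nonexpansive function $y\mapsto\inf_x(f(x)+d(x,y))$ lies between $g$ and $f$.

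\subsubsection*{Transport duality}
Let $M$ be a positive integer and $w\colon X\times Y\to[0,M]$. Kantorovich duality states that
\begin{equation}\label{eq:OT}
 \inf_\pi\E_\pi w=\sup\{\E_\nu V-\E_\mu U\mid V(y)-U(x)\le w(x,y)\text{ for all }x,y\},
\end{equation}
where $\pi$ ranges over couplings of $\mu$ and $\nu$. For finitely supported distributions this is linear programming duality. It also holds for Borel probability measures on Polish spaces, with $w,U,V$ bounded and Borel \cite{Kellerer,BS}. Hence it holds for Radon measures on metric spaces, as these are concentrated on $\sigma$-compact sets.

We may take $U$ and $V$ with values in $[0,M]$: shift both so that $\inf U=0$, and then truncate. If $w$ is integer-valued, we may also take them integer-valued. Indeed, $\lfloor U+t\rfloor$ and $\lfloor V+t\rfloor$ satisfy the constraint for every $t\in[0,1)$, and their averages over $t$ are $U$ and $V$.

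\section{Duality}

The classification involves three families of modalities for $\D$.

\begin{defn}\label{def:list}\leavevmode
\begin{enumerate}
\item For $0<T\le1$, the \emph{truncated expectation} is $\mE_T(f)(\mu)=\E_\mu\min(f/T,1)$.
\item Let $m\ge1$ be an integer, and let $a>0$ and $0\le s\le a$ satisfy $(m-1)a+s\le1$ and $(m-1)a<1$. Put
\[
 N_\eps(z)=\#\{k\in\{0,\dots,m-1\}\mid z>ka+s\eps\}.
\]
The \emph{staircase modality} is
\[
 \mS_{m,a,s}(f)(\mu)=\inf\{\eps\ge0\mid\E_\mu N_\eps(f)\le m\eps\}.
\]
\item For $0<a\le1$, the \emph{exceptional modality} is $\mB_a(f)(\mu)=\frac12\bigl(\mu(f>0)+\mu(f\ge a)\bigr)$.
\end{enumerate}
\end{defn}

The set whose infimum defines $\mS_{m,a,s}$ is upward closed and contains $1$.

\begin{expl}
The modality $\mE_1$ is expectation, and $\mS_{1,1,1}(f)(\mu)=\inf\{\eps\mid\mu(f>\eps)\le\eps\}$ is \emph{generally}. The modality in \eqref{eq:intro} is $\mS_{m,1/m,1/m}$. It is within $1/m$ of expectation, because then $|N_\eps(z)/m-z|\le1/m$ for $z,\eps\in[0,1]$. Finally, $\mS_{1,1,0}(f)(\mu)=\mu(f>0)$ induces the total variation distance over a metric space.
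\end{expl}

\begin{thm}\label{thm:main}
For a well-behaved modality $\lambda$ for $\D$, the following are equivalent.
\begin{enumerate}
\item $K_\lambda(d)=W_\lambda(d)$ for every pseudometric $d$ on a finite set.
\item $K_\lambda(d)=W_\lambda(d)$ for every pseudometric $d$.
\item $\Krel_{\{\lambda,\overline\lambda\}}(r)=W_\lambda(r)$ for every fuzzy relation $r$.
\item $\Krel_\lambda(r)=W_\lambda(r)$ for every fuzzy relation $r$.
\item $\lambda$ is $c\,\mE_T$, $c\,\mS_{m,a,s}$ or $c\,\mB_a$, with $c\in[0,1]$ and parameters as in Definition~\ref{def:list}.
\end{enumerate}
\end{thm}

The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ follow from \eqref{eq:weak}. We prove $(5)\Rightarrow(4)$ in Section~\ref{sec:suff} and $(1)\Rightarrow(5)$ in Section~\ref{sec:nec}.

\begin{cor}
Let $\lambda$ be a well-behaved modality for $\D$ whose value on the constant predicate $t$ is strictly increasing in $t\in[0,1]$. Then duality holds if and only if $\lambda$ is a multiple of expectation or of \emph{generally}.
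\end{cor}
\begin{proof}
On constants, $\mE_T$ is flat on $[T,1]$, $\mB_a$ is flat on $(0,a)$, and $\mS_{1,a,s}$ is flat on $(s,1]$. For $m\ge2$, the modality $\mS_{m,a,s}$ takes the value $1/m$ on all of $(s/m,a]$.
\end{proof}

For instance, duality fails for the $p$-th power mean for every $p\in(1,\infty]$. It also fails for every proper convex combination of expectation and \emph{generally}.

\section{Staircase Modalities}\label{sec:suff}

\begin{lem}
The modalities of Definition~\ref{def:list} are well-behaved.
\end{lem}
\begin{proof}
Only subadditivity needs an argument. The functions $\min(z/T,1)$ and $\one_{z>0}+\one_{z\ge a}$ are monotone and subadditive on $[0,\infty)$. The number $N_\eps(z)$ is $\lceil(z-s\eps)/a\rceil$ truncated to $[0,m]$. Hence $N_{\eps+\eps'}(z+z')\le N_\eps(z)+N_{\eps'}(z')$, and the claim follows by taking expectations.
\end{proof}

\begin{thm}\label{thm:suff}
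Every modality $\lambda$ of Definition~\ref{def:list} satisfies $\Krel_\lambda=W_\lambda$, and hence so does $c\lambda$ for $c\in[0,1]$.
\end{thm}
\begin{proof}
By \eqref{eq:weak} it suffices to show $\Krel_\lambda(r)(\mu,\nu)\ge W_\lambda(r)(\mu,\nu)$. We may assume that $X$ and $Y$ are finite, since a nonexpansive pair on the supports extends by $f=1$ and $g=0$. For $\mE_T$, apply \eqref{eq:OT} to $w=\min(r/T,1)$ and use the pairs $(TU,TV)$.

Let $\lambda=\mS_{m,a,s}$ and $0\le\eps<\eps'<W_\lambda(r)(\mu,\nu)$. Every coupling $\pi$ satisfies $\E_\pi N_{\eps'}(r)>m\eps'$. By \eqref{eq:OT}, there are $U,V$ with values in $\{0,\dots,m\}$ such that
\[
 V(y)-U(x)\le N_{\eps'}(r(x,y)),\qquad \E_\nu V-\E_\mu U>m\eps.
\]
Put $\tau=\E_\mu U/m$, so that $\tau+\eps<1$. Choose $\eta>0$ so small that
\begin{enumerate}
\item[(a)] $(m-1)a+s(\tau+\eps)+\eta\le1$ and $s\eps+\eta\le a$;
\item[(b)] for $0\le k<m$, every value of $r$ above $ka+s\eps'$ is at least $ka+s\eps+\eta$.
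\end{enumerate}
The conditions on the parameters make (a) possible, and finiteness makes (b) possible. Define
\[
 f=\min(1,\,aU+s\tau),\qquad g=\bigl(a(V-1)+s(\tau+\eps)+\eta\bigr)_+ .
\]
By (a), $g\le1$. Fix $x,y$ and put $j=V(y)-U(x)$. If $g(y)>f(x)$, then
\[
 g(y)-f(x)=a(j-1)+s\eps+\eta .
\]
In that case $j\ge1$ by (a), so $r(x,y)>(j-1)a+s\eps'$, and (b) gives $g(y)-f(x)\le r(x,y)$. Thus $(f,g)$ is $r$-nonexpansive. From $N_\tau(f)\le U$ we get $\lambda(f)(\mu)\le\tau$. From $N_{\tau+\eps}(g)\ge V$ and $\E_\nu V>m(\tau+\eps)$ we get $\lambda(g)(\nu)\ge\tau+\eps$. Hence $\Krel_\lambda(r)(\mu,\nu)\ge\eps$.

For $\mB_a$, put $N(z)=\one_{z>0}+\one_{z\ge a}$ and take optimal potentials $U,V$ for $w=N(r)$ with values in $\{0,1,2\}$. Let $\eta>0$ be smaller than $a/2$ and than all positive values of $r$. Let $f$ be $0$, $a-\eta$, $a$ where $U$ is $0,1,2$, respectively, and let $g$ be $0,\eta,a$ where $V$ is $0,1,2$. Then $N(f)=U$ and $N(g)=V$. The difference $g(y)-f(x)$ is $a$ if $V(y)-U(x)=2$, is $\eta$ if $V(y)-U(x)=1$, and is at most $0$ otherwise. So $(f,g)$ is $r$-nonexpansive, as required.
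\end{proof}

\subsection{Radon measures}
The formulas of Definition~\ref{def:list} also apply to Borel predicates and Radon probability measures.

\begin{thm}
Let $\lambda$ be $\mE_T$, or $\mS_{m,a,s}$ with $s>0$. For Radon probability measures $\mu,\nu$ on metric spaces and every Borel fuzzy relation $r$, we have $\Krel_\lambda(r)(\mu,\nu)=W_\lambda(r)(\mu,\nu)$, where price functions are Borel. In particular $K_\lambda(d)=W_\lambda(d)$ on Radon measures.
\end{thm}
\begin{proof}
For these modalities, the preceding proof used finiteness only in (b). When $s>0$, that condition holds for every $\eta\le s(\eps'-\eps)$. The proof of \eqref{eq:weak} is unchanged.
\end{proof}

\section{Classification}\label{sec:nec}

Throughout this section, $\lambda\neq0$ is a well-behaved modality for $\D$ that satisfies condition (1) of Theorem~\ref{thm:main}. We first extract inequalities from small test spaces. These determine the cost of moving a small amount of mass over a given distance. Subadditivity then bounds $\lambda$ from above, and the matching lower bound comes from reflection.

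It is convenient to use random variables. An \emph{event} is a finite union of intervals $[x,y)\subseteq[0,1)$, and $\PP$ is Lebesgue measure. A \emph{random variable} is a real function that is constant on the cells of a finite partition of $[0,1)$ into events. Let $\rho(Z)$ be the value of $\lambda(\mathrm{id}_{[0,1]})$ at the law of $\min(Z_+,1)$. By naturality, $\rho$ determines $\lambda$. The functional $\rho$ depends only on the law of its argument, is monotone and subadditive, and has $\rho(0)=0$. Passing to monotone rearrangements shows that it is also monotone for stochastic dominance. Duality is invariant under scaling, so we may assume $\rho(1)=1$. Put
\[
 h(t)=\rho(t),\qquad \phi(z,p)=\rho(z\one_E)\ \text{ where }\PP(E)=p,\qquad T=\inf\{t\mid h(t)=1\}.
\]
Subadditivity gives $\lceil1/\sigma\rceil h(\sigma)\ge1$ and $h(\sigma)\le2\phi(\sigma,\frac12)$. Hence
\begin{equation}\label{eq:drift}
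 h(\sigma)\ge\sigma/2\quad\text{and}\quad\phi(\sigma,\tfrac12)\ge\sigma/4\qquad(0\le\sigma\le1).
\end{equation}

\subsection{Ultrametric tests}

\begin{lem}\label{lem:test}
Let $E_1,\dots,E_k$, with $k\ge3$, be a partition into possibly empty events. Let $Z$ equal $z_i\in[0,1]$ on $E_i$, where $z_1\le z_2$, and let $\eta>0$. Then there are $[0,1]$-valued random variables $F,G$ with
\[
 |G-F|\le Z\qquad\text{and}\qquad|\rho(G)-\rho(F)|\ge\rho(Z)-\eta .
\]
Both are constant on every $E_i$. Moreover, $F$ is constant on $E_1\cup E_2$ and $G$ is constant on $E_2\cup E_3$.
\end{lem}
\begin{proof}
Form a graph with an edge $x_iy_i$ of weight $z_i$ for each $i$. All endpoints are distinct, except that $x_1=x_2$ and $y_2=y_3$. Let the distance $d$ between two vertices be the largest weight on the path joining them, or $1$ if there is no such path. Let $\pi$ give mass $\PP(E_i)$ to $(x_i,y_i)$, and let $\mu,\nu$ be its marginals. Under $\pi$, the distance has the law of $Z$.

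For $0\le t<1$, the relation $d\le t$ is an equivalence. Every coupling of $\mu$ and $\nu$ gives the set $\{d>t\}$ mass at least $\sum_C(\mu(C)-\nu(C))_+$, where $C$ ranges over the classes. The coupling $\pi$ attains this bound unless it moves mass both into and out of some class. The only candidate is $\{x_2,y_2\}$, and this can be a class only if $z_2\le t<z_1$, which is excluded. So $\pi$ minimizes the distance stochastically, and $W_\lambda(d)(\mu,\nu)=\rho(Z)$.

By duality, some nonexpansive $f$ has $|\lambda(f)(\nu)-\lambda(f)(\mu)|\ge\rho(Z)-\eta$. Put $F=f(x_i)$ and $G=f(y_i)$ on $E_i$.
\end{proof}

The next lemma allows us to remove the absolute value in this conclusion.

\begin{lem}[Reflection]\label{lem:refl}
For every $[0,1]$-valued $Z$,
\begin{equation}\label{eq:refl}
 \rho(Z)=\sup_{0\le t\le1}\bigl(h(t)-\rho(t-Z)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Put $\Delta(Z,Y)=\rho(Z)+\rho(Y-Z)-\rho(Y)$. By subadditivity, $\Delta$ is nonnegative and satisfies the triangle inequality. We must show $\inf_t\Delta(Z,t)=0$. Suppose that $Z$ is constant on the cells of a partition with $k\ge2$ non-empty cells, and let $\eta>0$. By induction on $k$, it suffices to find a $[0,1]$-valued $Y$ with at most $k-1$ values and $\Delta(Z,Y)\le3\eta$.

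We construct random variables $Z_n$, starting from $Z_0=Z$. Each is constant on $k$ cells. Two of the cells, $L_n$ and $H_n$, are distinguished, and $Z_n$ has values $\ell_n\le\ell_n'$ on them. Given $Z_n$, split $L_n$ into events $E_1,E_3$ of equal probability, and put $E_2=H_n$. Apply Lemma~\ref{lem:test} with error $\eta_n=2^{-n}\eta$. The situation is symmetric under exchanging $F$ with $G$ and $E_1$ with $E_3$, so we may assume
\begin{equation}\label{eq:step}
 G\le Z_n+F,\qquad\rho(G)\ge\rho(Z_n)+\rho(F)-\eta_n .
\end{equation}
Raise $G$ on $E_1$ to $\min(1,\ell_n+F)$. This preserves \eqref{eq:step} and ensures $G\ge\ell_n$ on $E_1$.

Suppose that the value of $G$ on $E_2$ is at most its value on $E_1$. Since $F$ is constant on $E_1\cup E_2$, we then have $G\le\ell_n+F$ on $E_2$. Let $Y$ arise from $Z_n$ by lowering its value on $H_n$ to $\ell_n$. Then $G\le Y+F$, so $\rho(Y)\ge\rho(Z_n)-\eta_n$. Thus $\Delta(Z_n,Y)\le\eta_n$, and we stop.

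Otherwise put $Z_{n+1}=G$, $L_{n+1}=E_1$, $H_{n+1}=E_2\cup E_3$ and $F_n=F$. By \eqref{eq:step}, $\Delta(Z_n,Z_{n+1})\le\eta_n$. In particular, if the construction stops, then $\Delta(Z,Y)\le2\eta$.

Suppose that it never stops. Summing \eqref{eq:step} gives $\sum_n\rho(F_n)\le1+2\eta$, so $\rho(F_n)\le\eta$ for some $n$. On the event $E_3$ of that step,
\[
 F_n\ge\ell'_{n+1}-\ell_n\ge\ell'_{n+1}-\ell_{n+1}.
\]
Let $Y$ arise from $Z_{n+1}$ by raising its value on $L_{n+1}$ to $\ell'_{n+1}$. As $\PP(L_{n+1})=\PP(E_3)$, we get $\Delta(Z_{n+1},Y)\le\rho(Y-Z_{n+1})\le\rho(F_n)\le\eta$. Hence $\Delta(Z,Y)\le3\eta$.
\end{proof}

\begin{cor}\label{cor:test}
In Lemma~\ref{lem:test}, one can achieve $\rho(G)\ge\rho(Z)+\rho(F)-\eta$.
\end{cor}
\begin{proof}
Apply the lemma with $\eta/2$, and suppose that $\rho(F)>\rho(G)$. Choose $t$ with $\rho(F)\le h(t)-\rho(t-F)+\eta/2$. Since $\rho(t-G)\ge h(t)-\rho(G)$, we have
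\[
 \rho(t-G)-\rho(t-F)\ge\rho(F)-\rho(G)-\eta/2 .
\]
Replace $F$ and $G$ by $(t-F)_+$ and $(t-G)_+$.
\end{proof}

We use this corollary in two ways.

\begin{lem}\label{lem:chain}
Let $z\in[0,1]$, $0<q<1$, $n\ge1$ and $\eta>0$. Partition the complement of an event $H$ of probability $q$ into events $A_1,\dots,A_n$ of probability $p=(1-q)/n$. Then there are $z'\in[0,z]$ and $\sigma_1,\dots,\sigma_n\in[0,1]$ such that, with $\Sigma=\sum_j\sigma_j$,
\begin{equation}\label{eq:chain}
 \phi(z,q)+\sum_{j=1}^n\rho(\sigma_j+z'\one_{A_j})\le h(z'+\Sigma)+\eta
 \qquad\text{and}\qquad\phi(z',q)\ge\phi(z,q)-\eta .
\end{equation}
\end{lem}
\begin{proof}
Write $H_j=H\cup A_1\cup\dots\cup A_j$ and $\Sigma_j=\sigma_1+\dots+\sigma_j$. We construct $\sigma_j$ and $z=\zeta_0\ge\zeta_1\ge\dots\ge\zeta_n\ge0$ such that $Z_j=\Sigma_j+\zeta_j\one_{H_j}$ satisfies
\[
 \rho(Z_j)\ge\rho(Z_{j-1})+\rho(\sigma_j+\zeta_j\one_{A_j})-\eta/n .
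\]
Apply Corollary~\ref{cor:test} to $\min(Z_{j-1},1)$, with error $\eta/n$ and with $E_2=H_{j-1}$, $E_3=A_j$ and $E_1$ the complement of $H_j$. We obtain $F=\sigma+\xi\one_{A_j}$, with $\xi\in\mathbb R$, and $G\le Z_{j-1}+F$ constant on $H_j$. Therefore
\[
 G\le\Sigma_{j-1}+\sigma+\min(\zeta_{j-1},\xi)\one_{H_j}.
\]
If $\xi\ge0$, put $\sigma_j=\sigma$ and $\zeta_j=\min(\zeta_{j-1},\xi)$. If $\xi<0$, then $G\le\Sigma_{j-1}+F$. This gives $\rho(Z_{j-1})\le h(\Sigma_{j-1})+\eta/n$, so we can put $\sigma_j=\zeta_j=0$.

Summing over $j$ gives the first inequality, with $z'=\zeta_n$. The second follows from the first by subadditivity, because $z'+\Sigma=z'\one_H+\sum_j(\sigma_j+z'\one_{A_j})$.
\end{proof}

\begin{lem}\label{lem:nested}
Let $Z$ take values $0\le z_1\le z_2\le z_3\le1$ on the non-empty cells $E_1,E_2,E_3$ of a partition, and let $\eta>0$. Then there are $t\in[0,1]$ and $[0,1]$-valued random variables $F=\sigma+\xi\one_{E_1\cup E_2}$ and $F'=\sigma'+\xi'\one_{E_1}$, with $\xi,\xi'\in\mathbb R$, such that
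\[
 t\le Z+F+F'\qquad\text{and}\qquad\rho(Z)+\rho(F)+\rho(F')\le h(t)+\eta .
\]
\end{lem}
\begin{proof}
Take $F,G$ from Corollary~\ref{cor:test} with error $\eta/2$. By \eqref{eq:refl}, there is $t$ with $\rho(G)+\rho(t-G)\le h(t)+\eta/2$. Put $F'=(t-G)_+$.
\end{proof}

\subsection{Moving small masses}

Take $q=p=1/(n+1)$ in \eqref{eq:chain}. The two inequalities together give $(n+1)\phi(z,p)\le1+(n+1)\eta$, where $\eta$ is arbitrary. Hence $\phi(z,1/n)\le1/n$ for all $n$. Covering an event by events of probability $1/n$ and letting $n\to\infty$ gives $\phi(z,p)\le p$ for all $p$.

We shall also need to know how large a constant can be added to $z\one_E$ at little cost. To this end we reward such constants at a rate $\kappa\in[0,\frac18]$. For $\PP(E)=p\le\frac16$ and real $z$, put
\[
 \phi_\kappa(z,p)=\inf_{0\le\sigma\le1}\bigl(\rho(\sigma+z_+\one_E)-\kappa\sigma\bigr).
\]
By \eqref{eq:drift} and $\phi(z,p)\le p$, this is nonnegative, and only $\sigma\le3p$ matters in the infimum. It follows that $\phi_0=\phi$, that $0\le\phi-\phi_\kappa\le3\kappa p$, and that $\phi_\kappa$ is monotone and subadditive in $z$. It also follows that $\phi_\kappa(z,p')\le\lceil p'/p\rceil\phi_\kappa(z,p)$ for $p\le p'\le\frac16$. Consequently the limit
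\[
 u_\kappa(z)=\lim_{p\to0}\frac{\phi_\kappa(z,p)}p=\sup_{0<p\le1/6}\frac{\phi_\kappa(z,p)}p
\]
exists. The function $u_\kappa$ is monotone and subadditive, and it vanishes for $z\le0$. Writing $u=u_0$, we have
\begin{equation}\label{eq:u}
 0\le u-u_\kappa\le3\kappa,\qquad h\le u\le1,\qquad\rho(Z)\le\E\,u(Z).
\end{equation}
The last inequality comes from cutting the level sets of $Z$ into small events. Let $v_\kappa(z)=\sup_{z'<z}u_\kappa(z')$. This function is monotone, subadditive and left-continuous, hence lower semicontinuous.

\begin{lem}\label{lem:split}
Let $0<b<T$ and $0\le\kappa<\min(\frac18,1-h(b))$, and put $v=v_\kappa$. For all $0<t_1<t_2<b$ there is $\xi\in[t_1,t_2]$ with
\begin{equation}\label{eq:split}
 2v(\xi)+v(t_2-\xi)\le v(t_1)+v(t_2).
\end{equation}
\end{lem}
\begin{proof}
First let $\kappa>0$. Let $\delta>0$ be small, and take a partition with $\PP(E_1)=\PP(E_2)=\delta$. Choose $\tau\in[0,1]$ that maximizes $h(\tau)-\kappa\tau$ up to an error $\delta^2$. The supremum is at least $1-\kappa>h(b)$, so $\tau>b$. For $i=1,2$, choose $\sigma_i\le3\delta$ that attains $\phi_\kappa(t_i,\delta)$ up to an error $\delta^2$. Put
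\[
 Z=\tau-(\sigma_1+t_1\one_{E_2})-(\sigma_2+t_2\one_{E_1}),\qquad R=u_\kappa(t_1)+u_\kappa(t_2).
\]
Then $Z$ takes values in $[0,1]$, and subadditivity gives
\[
 \rho(Z)\ge h(\tau)-\kappa(\sigma_1+\sigma_2)-\delta R-2\delta^2 .
\]
Apply Lemma~\ref{lem:nested} with $\eta=\delta^2$, and put $\gamma=\tau-\sigma_1-\sigma_2+\sigma+\sigma'-t$. The inequality $t\le Z+F+F'$ says that
\[
 \gamma\ge0,\qquad\xi\ge t_1-\gamma,\qquad\xi+\xi'\ge t_2-\gamma .
\]
We have $\rho(F)\ge\kappa\sigma+\phi_\kappa(\xi,2\delta)$. This holds by definition if $\xi\ge0$, and by \eqref{eq:drift} if $\xi<0$. Likewise $\rho(F')\ge\kappa\sigma'+\phi_\kappa(\xi',\delta)$. Inserting these bounds into Lemma~\ref{lem:nested} yields
\[
 \kappa\gamma+\phi_\kappa(\xi,2\delta)+\phi_\kappa(\xi',\delta)
 \le(h(t)-\kappa t)-(h(\tau)-\kappa\tau)+\delta R+3\delta^2\le\delta R+4\delta^2 .
\]
In particular $\gamma\to0$ as $\delta\to0$. Divide by $\delta$ and pass to a subsequence along which $\xi$ and $\xi'$ converge. The limits, again called $\xi$ and $\xi'$, satisfy $\xi\ge t_1$, $\xi+\xi'\ge t_2$ and $2v(\xi)+v(\xi')\le R$. After replacing $\xi$ by $\min(\xi,t_2)$, we have
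\[
 \xi\in[t_1,t_2],\qquad 2v(\xi)+v(t_2-\xi)\le u_\kappa(t_1)+u_\kappa(t_2).
\]
Now apply this to $t_1-\eps$ and $t_2-\eps$, and let $\eps\downarrow0$. Compactness and lower semicontinuity give \eqref{eq:split}. The case $\kappa=0$ follows in the same way by letting $\kappa\downarrow0$, since $v_\kappa\to v_0$ uniformly.
\end{proof}

\begin{lem}\label{lem:funct}
Let $v\colon[0,b)\to[0,\infty)$ be monotone, subadditive and left-continuous, with $v(0)=0$. Suppose that for all $0<t_1<t_2<b$, some $\xi\in[t_1,t_2]$ satisfies \eqref{eq:split}. Then either $v$ is linear, or $v(z)=\theta\lceil z/a\rceil$ with $\theta>0$ and $0<a\le b$.
\end{lem}
\begin{proof}
Let $J$ be the set of $x\in(0,b)$ such that $v(t)>v(x)$ for all $t\in(x,b)$. By left-continuity, $J$ meets $[t_1,t_2)$ whenever $0<t_1<t_2$ and $v(t_1)<v(t_2)$. Subadditivity shows that \eqref{eq:split} forces $v(\xi)=v(t_1)$ and $v(t_2)=v(\xi)+v(t_2-\xi)$. If $t_1\in J$, then $\xi=t_1$. Hence
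\[
 v(t)=v(x)+v(t-x)\qquad(x\in J,\ x\le t<b).
\]
If $J$ is empty, then $v$ is constant on $(0,b)$ and we are done. If $a=\inf J$ is positive, then $a\in J$ by monotonicity, and $v$ is constant on $(0,a]$. The displayed identity then gives $v(z)=v(a)\lceil z/a\rceil$. Finally, suppose that $\inf J=0$. For $x\in J$ and $t\in(0,b)$, the identity gives $\lfloor t/x\rfloor v(x)\le v(t)\le\lceil t/x\rceil v(x)$. So $v(x)/x$ tends to $v(t)/t$ as $x\to0$ in $J$, and $v$ is linear.
\end{proof}

Thus, if $T>0$, the function $v_0$ has one of these two forms on $[0,T)$. For each $b<T$, the same holds for $v_\kappa$ on $[0,b)$ when $\kappa$ is small.

\subsection{The continuous case}

\begin{lem}\label{lem:cont}
If $h(0+)=0$, then $\lambda=\mE_T$, or $\lambda=\mS_{m,a,s}$ with $s>0$.
\end{lem}
\begin{proof}
Since $|\rho(Z)-\rho(Z')|\le h(\|Z-Z'\|_\infty)$, the functional $\rho$ is uniformly continuous. So $T>0$ and $h(T)=u(T)=1$. Each $u_\kappa$ is a supremum of continuous functions, so $u_\kappa=v_\kappa$. In \eqref{eq:refl}, values $t>T$ are no better than $t=T$, and therefore $\rho(Z)=\rho(\min(Z,T))$.

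If $u$ is linear on $[0,T]$, then $u(z)=\min(z/T,1)$ for $z\ge0$. By \eqref{eq:u},
\[
 \E\,u(Z)\ge\rho(Z)\ge1-\rho(T-Z)\ge1-\E\,u(T-Z)=\E\,u(Z)
\]
for $[0,1]$-valued $Z$. Thus $\lambda=\mE_T$.

Otherwise $u(z)=\lceil z/a\rceil/m$ on $[0,T]$, where $a\le T$ and $m=\lceil T/a\rceil$. Put $s=T-(m-1)a\in(0,a]$. These parameters satisfy Definition~\ref{def:list}. We show in three steps that $\lambda=\mS_{m,a,s}$.

Fix $y\in(0,a)$, and fix $b<T$ larger than both $y$ and $(m-1)a$. Let $\kappa>0$ be small. Then $u_\kappa$ is within $3\kappa$ of $u$ and has one of the forms in Lemma~\ref{lem:funct} on $[0,b)$. It is not linear, and the jumps of both functions exceed $3\kappa$, so they occur at the same points. Hence $u_\kappa(z)=\theta_\kappa\lceil z/a\rceil$ on $[0,b)$ for some $\theta_\kappa$.

\emph{Step 1: $m\theta_\kappa\le1-\kappa s$.}
Let $(m-1)a<z<b$. As $u(z)=1$, all small $q$ satisfy
\[
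 \phi(z,q)>q(m-1)/m\ge\phi((m-1)a,q).
\]
By continuity there is $z_0\in((m-1)a,z)$ with $\phi(z_0,q)<\phi(z,q)$. Apply Lemma~\ref{lem:chain} with $\eta=1/n$. For large $n$, the second inequality in \eqref{eq:chain} forces $z'\ge z_0$. The first then gives
\[
 n\phi(z_0,p)\le h(z+\Sigma)+1/n,\qquad n\phi_\kappa(z_0,p)+\kappa\Sigma\le1+1/n .
\]
Here $np=1-q$, and $\Sigma$ is bounded independently of $n$. A limit point $\Sigma_q$ of $\Sigma$ as $n\to\infty$ satisfies
\[
 1-q\le h(z+\Sigma_q),\qquad(1-q)m\theta_\kappa+\kappa\Sigma_q\le1 .
\]
As $q\to0$, the first inequality gives $\liminf\Sigma_q\ge T-z$. The second then gives $m\theta_\kappa\le1-\kappa(T-z)$. Now let $z\downarrow(m-1)a$.

\emph{Step 2: if $U$ takes values in $\{0,\dots,m\}$ and $\E U\le m\eps$, then $\rho(s\eps+aU)\le\eps$.}
Let $\PP(E)=p$ be small, and let $\sigma_p\le3p$ attain $\phi_\kappa(y,p)$. Since $\phi_\kappa(y,p)\le p\theta_\kappa$, Step~1 gives
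\[
 \phi(y,p)\le\rho(\sigma_p+y\one_E)\le\frac pm+\kappa\Bigl(\sigma_p-\frac{sp}m\Bigr)\le p\Bigl(\frac1m+3\kappa\Bigr).
\]
As $\phi(y,p)/p\to1/m$, it follows that $\liminf_{p\to0}\sigma_p/p\ge s/m$. Cover each of the events $\{U\ge k\}$, $1\le k\le m$, by events of probability $p$. This bounds $U$ by a sum of $n=\lceil m\eps/p\rceil+m$ indicators of such events. By subadditivity,
\[
 \rho(n\sigma_p+yU)\le np\Bigl(\frac1m+3\kappa\Bigr).
\]
Letting $p\to0$ gives $\rho(s\eps+yU)\le\eps+3\kappa m\eps$. Now let $\kappa\downarrow0$, and then $y\uparrow a$.

\emph{Step 3: conclusion.}
Put $S(Z)=\inf\{\eps\ge0\mid\E N_\eps(Z)\le m\eps\}$, and let $Z\le1$. Since $T\le ma$, we have $\min(Z,T)\le s\eps+aN_\eps(Z)$ for every $\eps\ge0$. Step~2 therefore gives $\rho(Z)\le S(Z)$. For the converse, let $Z$ be $[0,1]$-valued and $0\le\eps<S(Z)$. We have
\[
 N_{1-\eps}(T-z)=\#\{k\in\{0,\dots,m-1\}\mid z<ka+s\eps\}\le m-N_\eps(z).
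\]
Hence $\E N_{1-\eps}(T-Z)<m(1-\eps)$, and so $S(T-Z)\le1-\eps$. It follows that
\[
 \rho(Z)\ge1-\rho(T-Z)\ge1-S(T-Z)\ge\eps .\qedhere
\]
\end{proof}

\subsection{The discontinuous case}

\begin{lem}\label{lem:disc}
If $\theta:=h(0+)>0$, then $\lambda=\mS_{m,a,0}$ or $\lambda=\mB_a$.
\end{lem}
\begin{proof}
\emph{Step 1: the shape of $h$.}
Apply Lemma~\ref{lem:chain} with $q=p=1/(n+1)$ and $\eta\le1$. Each index with $\sigma_j>0$ contributes at least $h(\sigma_j)\ge\theta$ to the sum in \eqref{eq:chain}, so there are at most $2/\theta$ such indices. Use $h(z'+\Sigma)\le h(z)+\sum_jh(\sigma_j)$, cancel the terms with $\sigma_j>0$, and let $\eta\to0$. This leaves $(n+1-2/\theta)\phi(z,p)\le h(z)$. Hence $u\le h$, and so $u=h$. Since $h(z)\le\phi(z,p)+\phi(z,1-p)$, \eqref{eq:u} gives
\begin{equation}\label{eq:exact}
 \phi(z,p)=p\,h(z),\qquad h(\tau)-\E\,h(\tau-Z)\le\rho(Z)\le\E\,h(Z)\quad\text{for all }\tau .
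\end{equation}
If $T=0$, then $h=\one_{z>0}$, and \eqref{eq:exact} with small $\tau>0$ gives $\lambda=\mS_{1,1,0}$.

Assume $T>0$. By Lemmas~\ref{lem:split} and~\ref{lem:funct}, there is $a\in(0,T]$ such that $h(z)=\theta\lceil z/a\rceil$ for all $z\in(0,T)$ that are not multiples of $a$. In particular, $h$ takes only finitely many values. Put $m=\lceil T/a\rceil+1\ge2$. The value $(m-1)\theta$ is attained below $T$, so it is less than $1$. Subadditivity gives $h(z)\le k\theta$ whenever $z<ka$. As $h=1$ above $T$, we conclude that
\[
 T=(m-1)a,\qquad(m-1)\theta<1\le m\theta .
\]

\emph{Step 2: an exact version of \eqref{eq:split}.}
Call $\tau$ a \emph{left jump} if $h(\tau-)<h(\tau)$. There are finitely many left jumps. Let $\tau\in(0,1]$ either satisfy $h(\tau)=1$ or be the largest left jump, and let $0\le z_1\le z_2\le\tau$. We claim that there are $\xi,\xi'\ge0$ with
\begin{equation}\label{eq:exsplit}
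\begin{gathered}
 h(z_2+\xi)\ge h(\tau),\qquad h(z_1+\xi+\xi')\ge h(\tau),\\
 2h(\xi)+h(\xi')\le h(\tau-z_1)+h(\tau-z_2).
\end{gathered}
\end{equation}
Apply Lemma~\ref{lem:nested} with $z_3=\tau$, $\PP(E_1)=\PP(E_2)=\delta$ and $\eta=\delta^2$. By \eqref{eq:exact},
\begin{equation}\label{eq:near}
 h(\tau)-\delta\bigl(h(\tau-z_1)+h(\tau-z_2)\bigr)+\rho(F)+\rho(F')\le h(t)+\delta^2 .
\end{equation}
Moreover $\rho(F)\ge h(\sigma)-2\delta$ and $\rho(F')\ge h(\sigma')-\delta$. Since $h$ has finitely many values, for small $\delta$ we obtain
\[
 h(\tau)+h(\sigma)+h(\sigma')\le h(t),\qquad t\le\tau+\sigma+\sigma'.
\]
If $h(\tau)=1$, this forces $\sigma=\sigma'=0$. If $\tau$ is a left jump, then every $t'<\tau+\sigma+\sigma'$ has $h(t')\le h(\tau-)+h(\sigma)+h(\sigma')<h(t)$. So $t=\tau+\sigma+\sigma'$ is a left jump, and maximality of $\tau$ again gives $\sigma=\sigma'=0$.

In both cases $\xi,\xi'\ge0$ and $h(t)=h(\tau)$. The first line of \eqref{eq:exsplit} now follows from $t\le Z+F+F'$. We also have $\rho(F)=2\delta h(\xi)$ and $\rho(F')=\delta h(\xi')$. So \eqref{eq:near} gives the second line up to an error $\delta$, and finiteness removes this error when $\delta$ is small.

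\emph{Step 3: $\theta=1/m$ and $h(a)\in\{\theta,2\theta\}$.}
Choose $\tau\le1$ with $h(\tau)=1$ and $\tau<T+a/2$. Apply \eqref{eq:exsplit} with $z_1=0$ and $z_2=T-a/2$. Then $\xi\ge a/2$, $h(\xi+\xi')=1$ and $2h(\xi)+h(\xi')\le1+\theta$. By subadditivity, $h(\xi)=\theta$ and $h(\xi')=1-\theta$. In particular $\xi\le a$. If $\xi'\le T-a$, then $\xi=a$, $h(a)=\theta$ and $h(T)=1$, which contradicts $h(T)\le(m-1)h(a)$. Hence $\xi'>(m-2)a$, so $1-\theta\ge(m-1)\theta$. Thus $\theta=1/m$.

Suppose that $h(a)>\theta$. Then $a$ is a left jump. Apply \eqref{eq:exsplit} to the largest left jump $\tau$, with $z_1=\tau-a$ and $z_2=\tau-a/2$. Then $\xi\ge a/2$, $\xi+\xi'\ge a$ and $2h(\xi)+h(\xi')\le h(a)+\theta$. The last inequality excludes $\xi\ge a$. So $\xi'>0$, which gives $h(a)\ge2\theta$. Equality holds by subadditivity.

\emph{Step 4: identification.}
If $h(a)=\theta$, then subadditivity gives $h(ka)=k/m$ for $k<m$. In particular $h(T)<1$, so $T<1$, and $h=N_0/m$. We have $h((T-z)+)=1-h(z)$. Letting $\tau\downarrow T$ in \eqref{eq:exact} gives $\rho(Z)=\E\,h(Z)$, that is, $\lambda=\mS_{m,a,0}$.

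If $h(a)=2\theta$ and $m=2$, then $h=\frac12(\one_{z>0}+\one_{z\ge a})$ and $h(a-z)=1-h(z)$. Taking $\tau=a$ in \eqref{eq:exact} gives $\lambda=\mB_a$.

\emph{Step 5: the case $h(a)=2\theta$, $m\ge3$ does not occur.}
In this case $h=\theta$ on $(0,a)$ and $h=2\theta$ on $[a,2a)$. There is also $L\le1$ with $2a\le L<5a/2$ and $h(L)=3\theta$. Consider the path metric, truncated at $1$, of a four-cycle with edge lengths
\[
 d(x,y)=d(x',y')=a,\qquad d(x',y)=a/2,\qquad d(x,y')=L .
\]
Each edge is a shortest path. Let $\mu$ be uniform on $\{x,x'\}$ and $\nu$ uniform on $\{y,y'\}$. Under any coupling there is $w\in[0,1]$ such that the distance $Z$ equals $a$ with probability $1-w$, and equals each of $a/2$ and $L$ with probability $w/2$. Using \eqref{eq:exact} with $\tau=a$ and with $\tau=L$ gives
\[
 \rho(Z)\ge(2-w/2)\theta\qquad\text{and}\qquad\rho(Z)\ge(1+w)\theta .
\]
Averaging these with weights $\frac23$ and $\frac13$ shows that $W_\lambda(d)(\mu,\nu)\ge\frac53\theta$.

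Now let $f$ be nonexpansive. Put $\alpha=f(y)-f(x)$, $\alpha'=f(y')-f(x')$, $\beta=f(y)-f(x')$ and $\beta'=f(y')-f(x)$. The two deterministic couplings, subadditivity and \eqref{eq:exact} give
\[
 \lambda(f)(\nu)-\lambda(f)(\mu)\le\tfrac12\min\bigl(h(\alpha)+h(\alpha'),\ h(\beta)+h(\beta')\bigr).
\]
The first sum is at most $3\theta$ unless $\alpha=\alpha'=a$. In that case $\beta+\beta'=2a$. If $\beta\le0$, the second sum is at most $h(L)=3\theta$. If $\beta>0$, it is at most $\theta+2\theta$, because $\beta\le a/2$ and $\beta'<2a$. The same argument with all four differences negated bounds $\lambda(f)(\mu)-\lambda(f)(\nu)$. Hence $K_\lambda(d)(\mu,\nu)\le\frac32\theta<\frac53\theta$, contradicting duality.
\end{proof}

Lemmas~\ref{lem:cont} and~\ref{lem:disc} prove $(1)\Rightarrow(5)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Convex Powerset Functor}

A well-behaved modality $\lambda$ for $\D$ induces the well-behaved modality
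\[
 \lambda^\vee(f)(A)=\sup_{\mu\in A}\lambda(f)(\mu)
\]
for $\C$. The modality studied in \cite{Source} is $\mE_1^\vee$. Define the directed Hausdorff distance
\[
 H_\lambda(r)(A,B)=\sup_{\nu\in B}\inf_{\mu\in A}W_\lambda(r)(\mu,\nu).
\]
The projections of a coupling of $A$ and $B$ are onto, so
\begin{equation}\label{eq:haus}
 W_{\lambda^\vee}(r)(A,B)\ge\max\bigl(H_\lambda(r)(A,B),\,H_\lambda(r^\circ)(B,A)\bigr).
\end{equation}
For $\lambda=\mE_T$ this is an equality (cf.\ \cite{WS}). Indeed, let $\eps$ exceed the right-hand side. Then the distributions $\pi$ with marginals in $A$ and $B$ and $\lambda(r)(\pi)\le\eps$ form a convex set, which is a coupling of $A$ and $B$.

We use the following case of Fan's minimax theorem \cite{Fan}. Let $P$ be a non-empty convex set and $Q$ a non-empty compact convex set. If $\Phi\colon P\times Q\to\mathbb R$ is convex in its first argument and concave and continuous in its second, then $\inf_P\max_Q\Phi=\max_Q\inf_P\Phi$.

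\begin{lem}\label{lem:minimax}
For $\lambda=\mE_T$, we have $\Krel_{\lambda^\vee}(r)=H_\lambda(r)$ for every fuzzy relation $r$.
\end{lem}
\begin{proof}
The inequality `$\le$' follows from $\Krel_\lambda\le W_\lambda$. For `$\ge$', put $w=\min(r/T,1)$, and fix $\nu\in B$ with support $Y_0$. For $V\in[0,1]^{Y_0}$, put
\[
 V^w(x)=\max_{y\in Y_0}\bigl(V(y)-w(x,y)\bigr)_+,\qquad\Phi(\mu,V)=\E_\nu V-\E_\mu V^w .
\]
By \eqref{eq:OT}, $W_\lambda(r)(\mu,\nu)=\max_V\Phi(\mu,V)$. The function $\Phi$ is affine in $\mu$, and concave and continuous in $V$. So there is a single $V$ with
\[
 \inf_{\mu\in A}W_\lambda(r)(\mu,\nu)=\E_\nu V-\sup_{\mu\in A}\E_\mu V^w .
\]
Extend $V$ by $0$ outside $Y_0$. The pair $(f,g)=(TV^w,TV)$ is $r$-nonexpansive, and the right-hand side is at most $\lambda^\vee(g)(B)-\lambda^\vee(f)(A)$.
\end{proof}

\begin{thm}\label{thm:convex}
For a well-behaved modality $\lambda$ for $\D$, the following are equivalent.
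\begin{enumerate}
\item $K_{\lambda^\vee}(d)=W_{\lambda^\vee}(d)$ for every pseudometric $d$ on a finite set.
\item $\Krel_{\{\lambda^\vee,\overline{\lambda^\vee}\}}(r)=W_{\lambda^\vee}(r)$ for every fuzzy relation $r$.
\item $\lambda=c\,\mE_T$ for some $c\in[0,1]$ and $T\in(0,1]$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $(3)\Rightarrow(2)$ follows by scaling from Lemma~\ref{lem:minimax}, equality in \eqref{eq:haus}, and \eqref{eq:weak}. The implication $(2)\Rightarrow(1)$ follows from \eqref{eq:weak}.

Assume (1). On singleton sets, the two liftings for $\lambda^\vee$ reduce to those for $\lambda$, so Theorem~\ref{thm:main} applies. It remains to exclude $\mS_{m,a,s}$ and $\mB_a$; for the latter, put $m=2$. Let $X$ have three points at mutual distance $1$. For these modalities, $\lambda^\vee(f)(A)$ is determined by $f$ and the finitely many numbers
\[
 M_A(U)=\sup_{\mu\in A}\E_\mu U\qquad(U\colon X\to\{0,\dots,m\}).
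\]
This is immediate for $\mB_a$. For $\mS_{m,a,s}$, we have $\lambda^\vee(f)(A)=\inf\{\eps\ge0\mid M_A(N_\eps(f))\le m\eps\}$.

Let $A$ be a closed disc of positive radius in the triangle $\D X$, and let $B$ be the polygon $\{\nu\mid\E_\nu U\le M_A(U)\text{ for all }U\}$. Then $M_A=M_B$, so $K_{\lambda^\vee}(d)(A,B)=0$. On the other hand, both modalities send the indicator of a set to its probability, so $W_\lambda(d)$ is the total variation distance. The polygon $B$ contains a point outside the closed set $A$. Hence $W_{\lambda^\vee}(d)(A,B)>0$ by \eqref{eq:haus}.
\end{proof}

\subsection{Radon measures}

\begin{thm}
Let $X,Y$ be metric spaces, and let $r\colon X\times Y\to[0,1]$ be nonexpansive in each argument. For $\lambda=\mE_1$ and non-empty convex sets $A,B$ of Radon probability measures on $X$ and $Y$,
\[
 \Krel_{\{\lambda^\vee,\overline{\lambda^\vee}\}}(r)(A,B)=W_{\lambda^\vee}(r)(A,B).
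\]
\end{thm}
\begin{proof}
Equality in \eqref{eq:haus} holds as before, so it suffices to extend Lemma~\ref{lem:minimax}. In an $r$-nonexpansive pair, we may lower $f$ to $\sup_y(g(y)-r(\cdot,y))_+$ and then raise $g$ to $\min(1,\inf_x(f(x)+r(x,\cdot)))$. Thus we may restrict to pairs of nonexpansive functions, both in $\Krel_{\lambda^\vee}$ and in \eqref{eq:OT}.

Let $A_\eta$ consist of the finitely supported distributions at Kantorovich-Rubinstein distance less than $\eta$ from $A$, and define $B_\eta$ likewise. These sets are convex. By tightness, every member of $A$ is within $\eta$ of a member of $A_\eta$, and similarly for $B$. Replacing $(A,B)$ by $(A_\eta,B_\eta)$ therefore changes each side of Lemma~\ref{lem:minimax} by at most $2\eta$. Let $\eta\to0$.
\end{proof}

\begin{rem}
This theorem fails for general Borel relations. Take $X=Y=[0,1]$ and $r(x,y)=\one_{x\ne y}$. Let $A$ consist of the finitely supported distributions and $B$ of all Radon probability measures. Every $r$-nonexpansive pair has $g\le f$, and on both sets $\lambda^\vee$ and its dual compute the supremum and infimum of a predicate. So the price-function-based side is $0$. The coupling-based side is $1$, as Lebesgue measure is singular to every member of $A$.
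\end{rem}

\section{Conclusions and Future Work}

We have determined the well-behaved modalities on distributions that satisfy generalized Kantorovich-Rubinstein duality. The answer is the same for pseudometrics and for fuzzy relations. The two classical examples are the only ones that preserve constants, and a sequence of staircase modalities connects them. On convex sets of distributions, the only suprema of such modalities that retain duality are multiples of truncated expectations.

We have not classified the modalities for $\C$ that are not of the form $\lambda^\vee$, nor the modalities for other functors. It would also be interesting to replace $[0,1]$ by $[0,\infty]$, since our proof depends on boundedness in an essential way.

\end{document}
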